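\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{microtype}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathbb{A}}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\sC}{\mathbb{C}}
\newcommand{\sD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tx}{\mathbf{x}}
\newcommand{\ty}{\mathbf{y}}
\newcommand{\HOM}{\mbox{\textup{Max-Hom}}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\val}{value}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\tup}{tup}
\DeclareMathOperator{\Set}{Set}
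\DeclareMathOperator*{\EX}{\mathbb{E}}

\title{Approximating Pliable Max-CSPs Without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Romero, Wrochna, and \v{Z}ivn\'y proved that the optimal value of the maximum homomorphism problem can be approximated arbitrarily well in polynomial time whenever the left-hand side structures form a treewidth-pliable class of bounded arity. Their proof converts pliability into fractional covers by Farkas' lemma, shows that these covers control the Sherali-Adams relaxation, and then invokes an exactness theorem for bounded treewidth.

We give a short, self-contained proof that uses neither duality nor covers. We turn an optimal solution of the relaxation into a new right-hand side structure, to which the definition of pliability applies directly. What remains is one sampling argument along a tree decomposition.
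\end{abstract}

\section{Introduction}

Unless P=NP, Max-Cut has no polynomial-time approximation scheme (PTAS)~\cite{PY91,ALMSS98}, and so neither do maximum constraint satisfaction problems (Max-CSPs) in general. Two families of instances have long been known to be easier. Sparse instances, such as planar ones, yield to Baker's layering technique~\cite{Baker94}. Dense instances over a fixed alphabet yield to sampling or to the regularity lemma~\cite{AKK99,FK96}.

Romero, Wrochna, and \v{Z}ivn\'y~\cite{RWZ23} found a common explanation. They work with the \emph{maximum homomorphism problem} $\HOM$. An instance is a pair of valued structures $(\sA,\sC)$, where $\sA$ lists the variables and the weighted constraint scopes, while $\sC$ gives the alphabet and the constraint functions. The task is to estimate the best value $\opt(\sA,\sC)$ of an assignment, and $\HOM(\cA,-)$ is the case where $\sA$ comes from a class $\cA$. The class is \emph{$\tw$-pliable} if each $\sA\in\cA$ can be imitated, to any prescribed accuracy, by a structure $\sB$ whose treewidth is bounded in terms of that accuracy. To imitate $\sA$ means to have nearly the same optimum against every right-hand side (see Section~\ref{sec:prelims}). Their main theorem is the following.

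\begin{theorem}[{\cite[Theorem~1.1]{RWZ23}}]\label{thm:main}
For every $\tw$-pliable class $\cA$ of structures of bounded arity, there is a PTAS for $\HOM(\cA,-)$.
\end{theorem}

As in~\cite{RWZ23}, the scheme approximates the optimal value and does not produce an assignment. Neither the alphabet nor the number of constraint types is bounded. The same paper shows that the hypothesis holds for dense graphs, and for bounded-arity structures on any fractionally-treewidth-fragile class of graphs in the sense of Dvo\v{r}\'ak~\cite{Dvorak16}.

Our contribution is a simpler proof of Theorem~\ref{thm:main}. The algorithm is still the Sherali-Adams linear programming (LP) relaxation, and we obtain the same approximation ratio.

\subsection{From an LP solution to a structure}

Pliability compares true optima, whereas the algorithm computes an LP value. The proof in~\cite{RWZ23} bridges this gap in three steps. First, Farkas' lemma shows that the closeness of $\sA$ and $\sB$ is witnessed by distributions over maps, called \emph{overcasts}. Second, an overcast is shown to imply an inequality between the LP values of the two structures. Third, a theorem of Carbonnel, Romero, and \v{Z}ivn\'y~\cite{CRZ22} shows that the LP is exact on $\sB$.

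We instead make the LP value the true value of a map. Given an optimal LP solution for $(\sA,\sC)$, we form a structure $\sD$ whose domain is the set of variables, and in which each tuple is worth what the LP solution earns on it per unit of weight. The identity map from $\sA$ to $\sD$ then has exactly the LP value. Since $\sB$ imitates $\sA$ against \emph{every} right-hand side, it does so against both $\sD$ and $\sC$, which gives
\[
 \text{LP value}\ \leq\ \opt(\sA,\sD)\ \approx\ \opt(\sB,\sD)\ \leq\ \opt(\sB,\sC)\ \approx\ \opt(\sA,\sC).
\]
Only the second inequality needs an argument, and that is our single lemma. In particular, we never compare the relaxations of two different instances, and we never need a map from $\sA$ to $\sB$.

\subsection{Related work}

The closest earlier argument is that of~\cite{RWZ23}, which adapts the methods of~\cite{CRZ22} for exact optimisation. Mezei, Wrochna, and \v{Z}ivn\'y~\cite{MWZ23} extended it to certain crisp constraints, again through Farkas' lemma. The ancestor of all these results is the theorem of Dalmau, Kolaitis, and Vardi~\cite{DKV02} that local consistency decides CSPs of bounded treewidth modulo homomorphic equivalence.

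The techniques inside our lemma are known. Pulling local distributions back along a map is used in~\cite{CRZ22} and~\cite[Appendix~B]{RWZ23}. Gluing consistent distributions along a tree goes back to Vorob'ev~\cite{Vorobev62}. It was applied to the Sherali-Adams hierarchy by Wainwright and Jordan~\cite{WJ04}, and as a rounding procedure by Chlamt\'a\v{c}, Krauthgamer, and Raghavendra~\cite{CKR10}.

The structure $\sD$ also has precedents. Thapper and \v{Z}ivn\'y~\cite{TZ12} read a solution of the basic LP relaxation as a map into an auxiliary structure of multisets. Right-hand sides that share their domain with the left-hand side, and are tested on the identity map, occur in~\cite{CRZ22} and~\cite[Appendix~A]{RWZ23}, where the values come from Farkas' lemma. The step we add is to take the values from the primal Sherali-Adams solution and to apply pliability to the resulting structure.

\subsection{Overview}

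Section~\ref{sec:prelims} fixes the definitions, and Section~\ref{sec:proof} contains the whole proof. Its only outside ingredients are polynomial-time linear programming and the fact that a clique lies in a bag of any tree decomposition. Section~\ref{sec:open} recalls two questions that the proof does not settle.

\section{Preliminaries}\label{sec:prelims}

\subsection{Structures}

Our notation follows~\cite{RWZ23}. Let $\sigma$ be a \emph{signature}, that is, a finite set of symbols $f$ with arities $\ar(f)$. A \emph{$\sigma$-structure} $\sA$ has a finite non-empty domain $A$ and interprets each $f\in\sigma$ as a function $f^{\sA}\colon A^{\ar(f)}\to\mathbb{Q}_{\geq0}$. The domains of $\sB$ and $\sC$ are written $B$ and $C$. Let $\tup(\sA)=\{(f,\tx) : f\in\sigma,\ \tx\in A^{\ar(f)}\}$, and call $(f,\tx)$ \emph{positive} if $f^{\sA}(\tx)>0$. The set of entries of $\tx$ is $\Set(\tx)$, and maps act on tuples entry by entry.

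For $\sigma$-structures $\sA,\sC$ and an arbitrary map $h\colon A\to C$, put
\[
 \val_{\sA,\sC}(h)=\sum_{(f,\tx)\in\tup(\sA)} f^{\sA}(\tx)\,f^{\sC}(h(\tx)),
 \qquad
 \opt(\sA,\sC)=\max_{h\colon A\to C}\val_{\sA,\sC}(h).
\]
The members of a class $\cA$ may have different signatures. A \emph{PTAS} for $\HOM(\cA,-)$ provides, for each rational $\delta\in(0,1)$, a polynomial-time algorithm which, given $\sA\in\cA$ and any $\sC$ of the same signature, returns a number between $(1-\delta)\opt(\sA,\sC)$ and $\opt(\sA,\sC)$.

\subsection{Treewidth and pliability}

Two elements of a structure $\sB$ are adjacent in its \emph{Gaifman graph} if they occur together in a positive tuple. A \emph{tree decomposition} of $\sB$ is a tree whose nodes carry subsets of $B$, called \emph{bags}, such that every vertex and every edge of the Gaifman graph lies in a bag, and the bags containing any given vertex form a subtree. The treewidth $\tw(\sB)$ is less than $k$ exactly when there is a tree decomposition whose bags have at most $k$ elements. Every clique of the Gaifman graph lies in some bag~\cite[Chapter~12]{Diestel}, and hence so do the entries of every positive tuple.

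\begin{definition}\label{def:pliable}
Two $\sigma$-structures $\sA$ and $\sB$ are \emph{$\eps$-close} if, for every $\sigma$-structure $\sC$,
\[
 \opt(\sA,\sC)\leq e^{\eps}\opt(\sB,\sC)
 \qquad\text{and}\qquad
 \opt(\sB,\sC)\leq e^{\eps}\opt(\sA,\sC).
\]
A class $\cA$ is \emph{$\tw$-pliable} if for each $\eps>0$ there is an integer $k(\eps)$ such that every $\sA\in\cA$ is $\eps$-close to a structure of treewidth at most $k(\eps)$.
\end{definition}

In the terminology of~\cite{RWZ23}, being $\eps$-close is having opt-distance at most $\eps$.

\section{Sherali-Adams on pliable structures: proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout, $\sA$ and $\sC$ are $\sigma$-structures and $k\geq1$ is at least the largest arity in $\sigma$. The level-$k$ Sherali-Adams relaxation~\cite{SA90} of $(\sA,\sC)$ is shown in Figure~\ref{fig:sa}. It is a linear program in the probabilities $\lambda_X(s)$, and we write $\opt_k(\sA,\sC)$ for its maximum.

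\begin{figure}[ht]
\centering
\fbox{\parbox{0.94\textwidth}{
For each $X\subseteq A$ with $|X|\leq k$, choose a probability distribution $\lambda_X$ on maps $X\to C$, so as to maximise
\[
 \sum_{(f,\tx)\in\tup(\sA)} f^{\sA}(\tx)\EX_{s\sim\lambda_{\Set(\tx)}} f^{\sC}(s(\tx)).
\]
The distributions must be \emph{consistent}: if $X\subseteq Y$ and $s\sim\lambda_Y$, then $s|_X\sim\lambda_X$.
}}
\caption{The level-$k$ relaxation of $(\sA,\sC)$.}\label{fig:sa}
\end{figure}

Any map $h\colon A\to C$ gives a feasible solution of the same value, by concentrating each $\lambda_X$ on $h|_X$. Hence $\opt(\sA,\sC)\leq\opt_k(\sA,\sC)$. The program has at most $(1+|A||C|)^k$ variables and its feasible region is a rational polytope. It therefore has a rational optimal solution, which can be found in time $N^{O(k)}$ on inputs of size $N$~\cite{Schrijver86}.

\begin{definition}\label{def:D}
Fix a rational optimal solution $\lambda$. The \emph{averaged structure} $\sD$ is the $\sigma$-structure with domain $A$ given by
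\[
 f^{\sD}(\tx)=\EX_{s\sim\lambda_{\Set(\tx)}} f^{\sC}(s(\tx))
 \qquad\text{for all }(f,\tx)\in\tup(\sA).
\]
\end{definition}

These values are non-negative rationals, so $\sD$ is a legitimate right-hand side in Definition~\ref{def:pliable}. By construction, the objective in Figure~\ref{fig:sa} is the value of the identity map:
\begin{equation}\label{eq:id}
 \opt_k(\sA,\sC)=\val_{\sA,\sD}(\mathrm{id})\leq\opt(\sA,\sD).
\end{equation}
Thus $\sA$ may do better against $\sD$ than against $\sC$. A structure of small treewidth cannot.

\begin{lemma}\label{lem:round}
Every $\sigma$-structure $\sB$ with $\tw(\sB)<k$ satisfies $\opt(\sB,\sD)\leq\opt(\sB,\sC)$.
\end{lemma}

\begin{proof}
Let $g\colon B\to A$ be any map. It suffices to construct a random map $h\colon B\to C$ whose expected value is $\val_{\sB,\sD}(g)$.

For $Y\subseteq B$ with $|Y|\leq k$, let $\mu_Y$ be the distribution of $s\circ g|_Y$, where $s\sim\lambda_{g(Y)}$. These distributions are again consistent: if $X\subseteq Y$, then $s|_{g(X)}\sim\lambda_{g(X)}$, and so $s\circ g|_X\sim\mu_X$.

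Root a tree decomposition of $\sB$ with bags of size at most $k$, and list the bags as $Y_1,\dots,Y_m$, with parents before children. We choose $h$ one bag at a time so that $h|_{Y_i}\sim\mu_{Y_i}$ for all $i$. First draw $h|_{Y_1}$ from $\mu_{Y_1}$. For $i>1$, let $X=Y_i\cap(Y_1\cup\dots\cup Y_{i-1})$ be the part of $Y_i$ already assigned. The path from $Y_i$ to any earlier bag passes through the parent of $Y_i$, so the parent contains $X$. By induction and consistency, $h|_X\sim\mu_X$, which is also the marginal of $\mu_{Y_i}$ on $X$. We may therefore extend $h$ to $Y_i$ by drawing from $\mu_{Y_i}$ conditioned on agreeing with $h$ on $X$, and the result satisfies $h|_{Y_i}\sim\mu_{Y_i}$.

Now let $(f,\ty)$ be a positive tuple of $\sB$. Its entries lie in a bag, so $h|_{\Set(\ty)}\sim\mu_{\Set(\ty)}$ and
\[
 \EX_h f^{\sC}(h(\ty))=\EX_{s\sim\lambda_{\Set(g(\ty))}} f^{\sC}(s(g(\ty)))=f^{\sD}(g(\ty)).
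\]
Multiplying by $f^{\sB}(\ty)$ and summing over the positive tuples gives $\EX_h\val_{\sB,\sC}(h)=\val_{\sB,\sD}(g)$.
\end{proof}

The bound on the integrality gap follows at once.\footnote{The corresponding statement in~\cite[Section~3]{RWZ23} is written with $\tw(\sB)\leq k$. When level $k$ refers to sets of at most $k$ variables, the strict inequality is needed: level $2$ gives value $3$ to Max-Cut on a triangle, whose optimum is $2$. This shift by one has no effect on Theorem~\ref{thm:main}.}

\begin{proposition}\label{prop:gap}
If $\sA$ is $\eps$-close to a structure $\sB$ with $\tw(\sB)<k$, then
\[
 \opt(\sA,\sC)\ \leq\ \opt_k(\sA,\sC)\ \leq\ e^{2\eps}\opt(\sA,\sC).
\]
\end{proposition}

\begin{proof}
The lower bound was noted above. For the upper bound we use, in order, inequality~\eqref{eq:id}, closeness against $\sD$, Lemma~\ref{lem:round}, and closeness against $\sC$:
\[
 \opt_k(\sA,\sC)\leq\opt(\sA,\sD)\leq e^{\eps}\opt(\sB,\sD)\leq e^{\eps}\opt(\sB,\sC)\leq e^{2\eps}\opt(\sA,\sC).\qedhere
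\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r$ bound the arities in $\cA$. Given a rational $\delta\in(0,1)$, set $\eps=\delta/2$ and $k=\max(r,k(\eps)+1)$. On input $(\sA,\sC)$, solve the level-$k$ relaxation and return $(1-\delta)\opt_k(\sA,\sC)$. This takes time $N^{O(k)}$. By Proposition~\ref{prop:gap}, the answer is at least $(1-\delta)\opt(\sA,\sC)$ and at most $(1-\delta)e^{\delta}\opt(\sA,\sC)\leq\opt(\sA,\sC)$.
\end{proof}

\begin{remark}
The bound on the arity can be dropped. Suppose $\sA$ is $\eps$-close to $\sB$ and $\tw(\sB)<k$. Each positive tuple of $\sB$ has at most $k$ distinct entries. The same holds for $\sA$: if a positive $(f,\tx)$ had more, then the structure $\sC_0$ on $A$ whose only positive tuple is $(f,\tx)$ would satisfy $\opt(\sA,\sC_0)>0=\opt(\sB,\sC_0)$. We may thus omit all tuples with more than $k$ distinct entries from the objective and give them value $0$ in $\sD$. The proofs above then apply unchanged.
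\end{remark}

\section{Open questions}\label{sec:open}

\paragraph{Necessity}
Romero, Wrochna, and \v{Z}ivn\'y~\cite{RWZ23} raise the possibility that $\tw$-pliability is also necessary for $\HOM(\cA,-)$ to have a PTAS. Our argument concerns only sufficiency.

\paragraph{Running time}
They also ask about efficient schemes for fixed alphabets, in which the exponent of the running time does not depend on the accuracy. As we have kept their algorithm, our exponent still grows with $k(\eps)$.

\end{document}
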